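# Large deviations and pre-freezing of participation ratios in multiscale logarithmic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large deviations of the inverse participation ratios $P_q$, $q>1$, of Boltzmann-Gibbs measures in logarithmically correlated Gaussian potentials, and the exponents of all their real moments. The strength of disorder may vary arbitrarily with the scale, between positive bounds. The results hold at all temperatures and uniformly in the dimension, so they cover the infinite-dimensional limit in which pre-freezing was first studied with replicas. We also derive the order parameter of pre-freezing without replicas. In multiscale potentials it can show continuous replica symmetry breaking above the freezing temperature.

## 1. Introduction

The multifractality of a random probability density $p$ on a sample of volume $M$ is measured by the inverse participation ratios (IPRs) $P_q=\int p^q$. Their typical values scale as $M^{-\tau_q}$ and their disorder averages as $\langle P_q\rangle\sim M^{-\tilde\tau_q}$. These two exponents reflect only two features of a broad distribution. Our subject is the whole distribution on the logarithmic scale, for $q>1$.

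For the Gibbs measure of a logarithmic potential with effective disorder $\gamma$, Fyodorov [1] predicted that $\tilde\tau_q$ "pre-freezes" at $\gamma=1/(2q-1)$. For $q=2$ in infinite dimension he traced this to a pattern of replica symmetry breaking. Wong [2] proved the formula for $\tilde\tau_q$ in each fixed dimension. Cao, Le Doussal, Rosso and Santachiara [3] extended the replica ansatz and predicted logarithmic corrections, and Chataignier and Pain [4] analysed the analogous transition for the mean overlap of branching Brownian motion. These works treat disorder of equal strength at all scales, and quantities linear in the numerator of $P_q$. For scale-dependent disorder the typical behaviour is known [5, 6]. For fluctuations of IPRs at Anderson transitions, Mirlin and Evers [7] proposed a relation that fixes the exponent of their power-law tail.

**The model.** Let $(\Omega,d)$ be a compact metric space of diameter at most $L$, with a measure $dx$ such that

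$$ (r/C)^N\le |B(x,r)|\le (Cr)^N,\qquad x\in\Omega,\quad 1/4\le r\le L. \tag{1}$$

Put $M=L^N$ and define the overlap $t(x,y)=1-\ln\max\{d(x,y),1\}/\ln L$. Fix a measurable profile $\gamma(t)$ on $[0,1]$ with $0<\gamma_-\le\gamma(t)\le\gamma_+$, and let $\Gamma(t)=\int_0^t\gamma$. The field $X=-\beta V$ is continuous, centred and Gaussian. We assume only that $D_X(x,y)=\langle (X(x)-X(y))^2\rangle$ satisfies

$$\big|D_X(x,y)-4[\Gamma(1)-\Gamma(t(x,y))]\ln M\big|\le\epsilon\ln M. \tag{2}$$

The Gibbs density is $p=e^X/\int_\Omega e^X$.

Limits are taken along any sequence of models with $L\to\infty$ and $\epsilon\to0$, with $C$ and $\gamma$ fixed, and **with no restriction on $N\ge1$**. They are therefore uniform in $N$, and one may also send $N\to\infty$ first (taking upper or lower limits). Note that $e^{O(N)}=M^{o(1)}$.

Euclidean balls and cubes satisfy (1) with $d=|x-y|/\sqrt N$ and an absolute constant $C$. Constant $\gamma$ covers the circular model of [1] and its $N$-dimensional model, where $D_X=2\gamma N\ln(1+d^2/a^2)$. Every profile is realised in every dimension by $D_X=4N\int_1^L(1-e^{-d^2/r^2})\,\gamma(1-\ln r/\ln L)\,dr/r$.

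**Results.** For $z>0$ let $\phi(z)=1+z$ if $z\le1$ and $\phi(z)=2\sqrt z$ if $z\ge1$. The typical exponent and the annealed spectrum of the Random Energy Model at disorder $z$ are

$$\tau_q(z)=q\phi(z)-\phi(q^2z),\qquad f_z(\alpha)=1-\frac{(\phi(z)-\alpha)^2}{4z}.$$

The function $\tau_q$ is nonnegative and nonincreasing. Let $\hat\gamma_t$ be the right derivative of the least concave majorant of $\Gamma$ on $[t,1]$, and let $\hat\gamma=\hat\gamma_0$.

**Theorem 1 (all moments).** *For every real $s$,*

$$-\frac{\ln\langle P_q^s\rangle}{\ln M}\to\int_0^1T_s(\hat\gamma(t))\,dt, \tag{3}$$

*where $T_s=s\tau_q$ for $s\le0$, and for $s>0$*

$$T_s(z)=\min\{s\tau_q(z),H_s(z)\},\qquad H_s(z)=\min_{0\le\alpha\le\tau_q(z)/q}\,[qs\alpha-f_z(\alpha)].$$

Wong's theorem is the case of $s=1$, constant $\gamma$ and fixed $N$.

To describe the distribution, put

$$F_b(t)=\int_t^1\phi(b^2\hat\gamma_t(r))\,dr,\qquad \theta(t)=qF_1(t)-F_q(t)=\int_t^1\tau_q(\hat\gamma_t(r))\,dr .$$

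A *path* is a pair $(u,h)$ with $u\in[0,1]$, $h\in H^1[0,u]$ and $h(0)=0$. Write $G_b(t)=bh(t)+F_b(t)$, and call the path *admissible* if $G_q(u)=\max_{t\le u}G_q(t)$. Set

$$J=\int_0^u\frac{\dot h^2}{4\gamma}\,dt-u,\qquad \sigma=q\max_{t\le u}G_1(t)-G_q(u)\ \ge\theta(u)\ge0 .$$

The path describes an anomalous peak of the field that extends down to the length $L^{1-u}$. It has probability $M^{-J}$ and produces $P_q\approx M^{-\sigma}$.

**Theorem 2 (large deviations).** *Let $I(\tau)$ be the infimum of $J$ over admissible paths with $\sigma\le\tau$. At every continuity point $\tau>0$ of this monotone function,*

$$-\frac{\ln \mathrm{Prob}(P_q\ge M^{-\tau})}{\ln M}\to I(\tau).$$

*For $\tau>\theta(0)$, the probability that $P_q\le M^{-\tau}$ decays faster than any power of $M$.*

For constant $\gamma$, the function $I$ is given explicitly in (17).

Finally, weight the disorder and a marked point $x$ by their contribution to the averaged IPR: $\langle A\rangle_*=\int\langle p(x)^qA\rangle dx/\langle P_q\rangle$. The overlap of $x$ with a second, thermal particle has distribution function

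$$\pi(t)=\Big\langle\int p(y)\,\mathbf 1\{t(x,y)\le t\}\,dy\Big\rangle_* .$$

**Theorem 3 (order parameter).** *Let $w(t)=\min\{q,\phi(\hat\gamma(t))/(2\hat\gamma(t))\}$. Then $\pi(t)\to w(t)/q$ at every continuity point $t\in(0,1)$ of $w$.*

We first solve a hierarchical model and then transfer the solution to $\Omega$. The standard tools used are the free energy of the Generalized Random Energy Model (GREM) [8], the stopping argument of Hoffmann-Jørgensen [9], nested partitions in the style of Christ [10], and Gaussian interpolation [11].

## 2. The GREM as a toy model for large deviations of IPRs

We begin with the representation

$$F_b(t)=\min_m\int_t^1\big(1/m+b^2\gamma m\big)\,dr, \tag{4}$$

where $m:[t,1]\to(0,1]$ is nondecreasing. Indeed, integration by parts gives $\int\gamma m\ge\int\hat\gamma_tm$. Equality holds for $m=\min\{1,(b^2\hat\gamma_t)^{-1/2}\}$, which minimises $1/m+b^2\hat\gamma_tm$ pointwise. This minimiser is bounded away from zero, so (4) shows that $F_b$ is Lipschitz.

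Fix an integer $K$, and put $t_k=k/K$ and $g_k=\Gamma(t_k)-\Gamma(t_{k-1})$. A superscript $K$ means that $\gamma$ is replaced by its averages over the intervals $[t_{k-1},t_k]$. Integrating by parts in (4) gives $F_b^K=F_b+O(1/K)$ uniformly.

Call a tree of depth $K$ *regular* if, uniformly, each internal vertex has $M^{1/K+o(1)}$ children and each leaf $l$ has a weight $|Q_l|=M^{o(1)}$. Edges entering level $k$ carry independent centred Gaussians of variance $2g_k\ln M$. Let $Y_v$ be their sum from the root to $v$. For $v$ at level $k$ put $t_v=t_k$ and

$$Z_b(v)=\sum_{l\text{ below }v}|Q_l|\,e^{b(Y_l-Y_v)},\qquad G_b(v)=\frac{bY_v}{\ln M}+F_b^K(t_v).$$

Write $Z_b$ for the value at the root.

We use the GREM free energy [8] in the following form. If the branching numbers are $M^{e_k}$ with $e_k>0$, then in probability

$$\frac{\ln Z_b}{\ln M}\to\min_{0<m_1\le\dots\le m_K\le1}\ \sum_k\big(e_k/m_k+b^2g_km_k\big).$$

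The limit is continuous in the $e_k$, and $Z_b$ increases with the tree. Hence in regular trees, uniformly in $v$,

$$\ln Z_b(v)/\ln M\to F_b^K(t_v)\quad\text{in probability}. \tag{5}$$

Call an event *negligible* if its probability decays faster than any power of $M$.

**Lemma 1.** *Fix $b,\delta>0$. Outside a negligible event, $Z_b(v)\ge M^{F_b^K(t_v)-\delta}$ for all $v$, and*

$$\big|\ln Z_b/\ln M-\max_vG_b(v)\big|\le\delta. \tag{6}$$

*Proof.* Split the children of $v$ into $\lfloor M^\eta\rfloor$ groups of nearly equal size. For small $\eta$, each group contributes at least $M^{F_b^K(t_v)-\delta}$ with probability at least $1/2$, by continuity in the $e_k$. The groups are independent, so failure is negligible, even after summing over $v$. This proves the first claim. Since $Z_b\ge e^{bY_v}Z_b(v)$, it also proves the lower bound in (6).

For the upper bound, write $Z_b(v)=\sum_iW_i$, with one independent term for each child. Let $B=M^{F_b^K(t_v)+\eta}$, so that $\mathrm{Prob}(\sum W_i>B)\le1/2$ by (5). Read the terms in order, and close a block whenever its sum exceeds $B$. Given the past, a further block is closed with probability at most $1/2$. Each block has sum at most $B+\max W_i$. Therefore

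$$\mathrm{Prob}\Big(\sum W_i>j\,(B+\max W_i)\Big)\le2^{-j}.$$

Take $j=\lceil M^\eta\rceil$ at every vertex and iterate from the root. This gives $Z_b\le M^{O(K\eta)+\max_vG_b(v)}$ outside a negligible event. ∎

Let $\psi$ be a nondecreasing $C^2$ function with bounded $\psi'$ and $\psi''$, and put

$$S(\psi)=\sup_{\text{admissible paths}}[\psi(-\sigma)-J].$$

Define $S^K(\psi)$ in the same way for discrete paths $(h_0=0,h_1,\dots,h_k)$. Here $u=t_k$, the functions $F_b^K$ replace $F_b$, maxima are over grid points, and $J=\sum_j(h_j-h_{j-1})^2/(4g_j)-t_k$.

**Lemma 2.** *Let $\mathcal T_1\subset\mathcal T_2$ be regular trees with the same root. Put $R=\ln[Z_q(\mathcal T_1)/Z_1(\mathcal T_2)^q]$ and $\Phi=M^{\psi(R/\ln M)}$. Then $\langle\Phi\rangle\ge M^{S^K(\psi)+o(1)}$, with equality if $\mathcal T_1=\mathcal T_2$. Moreover, $S^K(\psi)\to S(\psi)$ as $K\to\infty$.*

*Proof. Upper bound.* Let the trees coincide, and let $v$ maximise $G_q$. The values of $Y/\ln M$ along its ancestors form an admissible discrete path. By (6), $R/\ln M\le-\sigma+O(\delta)$ outside a negligible event. That event does not matter, since always $e^R\le\max_l|Q_l|^{1-q}=M^{o(1)}$. Now sum over the $M^{t_k+o(1)}$ choices of $v$ at each level $k$, and apply Laplace's method to the Gaussian law of the path. The result is $\langle\Phi\rangle\le M^{S^K(\psi)+O(\delta)}$.

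*Lower bound.* Take an admissible discrete path for which $t_k$ is the unique maximiser of $G_q$. Such paths are dense among admissible ones, as one sees by adding a small positive slope. For $v\in\mathcal T_1$ at level $k$, with ancestors $v_0,\dots,v_k=v$, let $E_v$ be the following event:

- $|Y_{v_j}/\ln M-h_j|\le\delta$ for all $j\le k$;
- in both trees, the subtree of $v$ and the subtrees of $v_j$ with the branch through $v_{j+1}$ removed ($j<k$) satisfy (5) within $\delta$, for $b=1,q$.

The two conditions are independent, and the second has probability tending to one. Thus $\sum_v\mathrm{Prob}(E_v)\ge M^{-J-O(\delta)}$. On $E_v$ we have $R/\ln M=-\sigma+O(\delta)$. For small $\delta$, more than half of $Z_q(\mathcal T_1)$ then comes from the leaves below $v$. The events $E_v$ are therefore disjoint, and the bound follows.

*The limit $K\to\infty$.* Interpolate nearly optimal discrete paths linearly in the variable $\Gamma(t)$, and extend them by a constant. This preserves $J$. Their energies are bounded because $\psi(-\sigma)\le\psi(0)$. A subsequence therefore converges uniformly, together with the endpoints $u$. Admissibility and $\sigma$ pass to the limit, and $J$ is lower semicontinuous. Hence $\limsup S^K\le S$.

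Conversely, take an admissible path and add a small slope, so that $u$ is the unique maximiser of $G_q$. Sample it on the grid, and stop at the point $t_k\le u$ that maximises $qh(t_j)+F_q^K(t_j)$. This discrete path is admissible and $t_k\to u$. Its energy is no larger, by the Cauchy-Schwarz inequality, and its $\sigma$ converges. Hence $\liminf S^K\ge S$. ∎

## 3. Logarithmic potentials in any dimension

We now prove that

$$\frac1{\ln M}\ln\big\langle M^{\psi(\ln P_q/\ln M)}\big\rangle\to S(\psi). \tag{7}$$

The obstacle is that nearby points can fall into different branches of any tree. The IPR is not monotone in the covariance, so we treat the two bounds with different subsets of $\Omega$.

**The tree.** Put $r_k=L^{1-t_k}$. For $1\le k\le K$ choose a maximal $r_k$-separated set $\mathcal N_k\subset\Omega$, and let $\mathcal N_0$ be one point. Attach each point of $\Omega$ to a nearest point of $\mathcal N_K$, and each point of $\mathcal N_k$ to a nearest point of $\mathcal N_{k-1}$.

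For $v\in\mathcal N_k$, let $Q_v$ be the set of points of $\Omega$ with ancestor $v$. For large $L$ the triangle inequality gives

$$B(v,r_k/4)\subset Q_v\subset B(v,2r_k).$$

By (1), $|Q_v|=r_k^Ne^{O(N)}$, so the tree is regular. Regard its GREM $Y$ as a field on $\Omega$ that is constant on each leaf cell, and put $\Delta=D_Y-D_X$.

If the last common ancestor of $x,y$ is at level $k$, then $d(x,y)\le4r_k$ and $D_Y=4[\Gamma(1)-\Gamma(t_k)]\ln M$. So for all pairs

$$-o(\ln M)\le\Delta(x,y)\le O(\ln M). \tag{8}$$

Call the pair *faithful* if $k\ge K-1$ or $d(x,y)\ge r_{k+1}/8$. For faithful pairs,

$$|t(x,y)-t_k|\le 1/K+o(1),\qquad |\Delta(x,y)|=O(K^{-1}\ln M). \tag{9}$$

**Interpolation.** Take $X$ and $Y$ independent and put $X_\lambda=\sqrt\lambda X+\sqrt{1-\lambda}\,Y$. Let $\mathcal F$ be a functional that is unchanged when a constant is added to the field. Gaussian integration by parts gives

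$$\frac d{d\lambda}\langle e^{\mathcal F(X_\lambda)}\rangle=\frac14\Big\langle e^{\mathcal F}\iint\Delta\,(\mathcal F'\otimes\mathcal F'+\mathcal F'')\Big\rangle. \tag{10}$$

Below, the derivatives $\mathcal F'$ and $\mathcal F''$ are always measures of bounded total variation. Consequently, if $\mathcal F$ involves only faithful pairs, replacing $X$ by $Y$ changes $\langle e^{\mathcal F}\rangle$ by a factor $M^{O(1/K)}$.

**Upper bound.** Say that two siblings at level $k$ *conflict* if their distance is at most $5r_k$. By (1), each conflicts with fewer than $n=e^{O(N)}$ others. Colour the children of each vertex with $n$ colours so that conflicting children have different colours. Then enlarge each colour class to a maximal conflict-free set, which contains at least a fraction $1/n$ of the children.

Choosing one colour for each level selects a regular subtree, and hence a subset $\Omega_c\subset\Omega$. These $n^K=M^{o(1)}$ subsets cover $\Omega$, and all pairs inside each of them are faithful.

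Let $P^c$ be the IPR of the Gibbs measure of $\Omega_c$. Then

$$n^{-qK}\min_cP^c\le P_q\le n^K\max_cP^c. \tag{11}$$

For the right inequality, split the numerator among the $\Omega_c$ and restrict the denominator. For the left one, choose $c$ with the largest $\int_{\Omega_c}e^X$. By (11), (10) and Lemma 2, the average in (7) is at most $M^{S^K(\psi)+O(1/K)}$.

**Lower bound.** Keep only the descending lines with $d(v_{k+1},v_k)\le r_k/10$ for all $k<K$. The retained children of $v_k$ have cells covering $B(v_k,r_k/20)$, so they form a regular subtree. Let $\Omega_1$ be the union of its leaf cells.

A point $x\in\Omega_1$ lies within $r_k/8$ of its ancestor at each level $k<K$. Hence $(x,y)$ is faithful for *every* $y\in\Omega$. We have $P_q\ge e^R$, where

$$R=\ln\int_{\Omega_1}e^{qX}-q\ln\int_\Omega e^X .$$

Apply (10) to $\mathcal F=\psi(R/\ln M)\ln M$. Let $\mu_1\propto e^{qX_\lambda}\mathbf 1_{\Omega_1}$ and $\mu_2\propto e^{X_\lambda}$ be probability measures, and put $\Delta_{ij}=\iint\Delta\,d\mu_id\mu_j$. The double integral in (10) equals

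$$q^2\Big(\psi'^2+\frac{\psi''}{\ln M}\Big)(\Delta_{11}-2\Delta_{12}+\Delta_{22})-q^2\psi'\Delta_{11}+q\psi'\Delta_{22}.$$

The terms $\Delta_{11}$ and $\Delta_{12}$ are controlled by (9). The coefficient of $\Delta_{22}$ is nonnegative up to $O(1/\ln M)$. By (8), the whole expression is at least $-O(K^{-1}\ln M)$.

Lemma 2 now bounds the average in (7) from below by $M^{S^K(\psi)-O(1/K)}$. Letting $K\to\infty$ proves (7).

**The upper tail in Theorem 2.** Taking $\psi=0$ in (7) shows that $J\ge0$ on admissible paths. A steep straight path with $u=1$ is admissible and has $\sigma=0$, so $I$ is finite on $[0,\infty)$.

Let $\psi$ rise from $-A$ to $0$ on $[-\tau-\delta,-\tau]$ and be constant on either side. For large $A$, (7) gives $\mathrm{Prob}(P_q\ge M^{-\tau})\le M^{-I(\tau+\delta)+o(1)}$. If instead $\psi$ rises on $[-\tau,-\tau+\delta]$, it gives

$$\mathrm{Prob}(P_q\ge M^{-\tau})+M^{-A}\ge M^{-I(\tau-\delta)+o(1)}.$$

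Taking $A$ large and then $\delta\to0$ proves the first claim of Theorem 2.

## 4. Moments and the tail of the IPR distribution

**Concave hulls.** Let $\mathcal C$ be the closed set on which $\Gamma$ touches its least concave majorant on $[0,1]$. For $t\in\mathcal C$ we have $\hat\gamma_t=\hat\gamma$ on $[t,1]$.

On a gap $(u_-,u_+)$ of $\mathcal C$, the slope $\hat\gamma$ is a constant $a$. For $t$ in the gap, the hull on $[t,1]$ lies below the full hull and meets it at $u_+$. Therefore

$$\hat\gamma_t\ge a\ \text{on }[t,u_+),\qquad \hat\gamma_t=\hat\gamma\ \text{on }[u_+,1],\qquad\int_t^{u_+}\hat\gamma_t=\int_t^{u_+}\gamma. \tag{12}$$

We record three consequences.

(a) $\theta(t)\le\theta(0)$, because $\tau_q$ is nonnegative and nonincreasing.

(b) In an integral between two points of $\mathcal C$, against a function of $\hat\gamma$, one may replace $\gamma$ by $\hat\gamma$ and $-F_b'$ by $\phi(b^2\hat\gamma)$. Indeed, the corresponding Lipschitz primitives agree on $\mathcal C$, and $\hat\gamma$ is constant on gaps.

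(c) If $t\le u$ and $u\in\mathcal C$, then $F_b(t)-F_b(u)\le\int_t^u\gamma\,\phi(b^2\hat\gamma)/\hat\gamma$. This follows from (12) and (b), since $\phi(z)/z$ is decreasing.

**A dual formula.** Fix $s>0$. Maximising a concave, piecewise quadratic function gives

$$H_s(z)=\max_{0\le w_1\le qs,\ w_2\ge0}\Big[w_1\phi(z)+\frac{w_2}q\phi(q^2z)-z(w_1+w_2)^2-1\Big]. \tag{13}$$

At the maximum, $W=w_1+w_2$ is the point of the interval $[\phi(q^2z)/(2qz),\ \phi(z)/(2z)]$ nearest to $qs$, and $w_1=\min\{W,qs\}$. The minimiser in the definition of $H_s$ is $\alpha=\phi(z)-2zW$, and

$$H_s(z)=qs\alpha+zW^2-1. \tag{14}$$

Both $w_1$ and $w_2$ are nonincreasing in $z$.

Put $E=H_s-s\tau_q$ and $E_+=\max\{E,0\}$. For $z\ge q^{-2}$ we have $E\le0$, since $f_z(\tau_q/q)=0$ there. For $z\le q^{-2}$, (13) shows that $E(z)/z$ is a maximum of affine functions of $1/z$, and so is convex in $1/z$. It follows that

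$$E_+(z)/z\ \text{ is nonincreasing in }z. \tag{15}$$

**Positive moments.** By (7) with linear $\psi$, we must show that

$$\inf_{\text{admissible paths}}(J+s\sigma)=\int_0^1T_s(\hat\gamma).$$

Evaluate $w_1,w_2,W,\alpha$ at $z=\hat\gamma(t)$. Then $w_1$ and $w_2$ are nondecreasing in $t$.

For an admissible path write $\sigma=\theta(u)+q\mu$, where $\mu=\max_{t\le u}[G_1(t)-G_1(u)]\ge0$. For $t\le u$,

$$h(u)-h(t)\ge F_1(t)-F_1(u)-\mu,\qquad h(u)-h(t)\ge\frac{F_q(t)-F_q(u)}{q}.$$

Integrate these against $dw_1$ and $dw_2$ respectively, including the atoms $w_i(0)$ at zero. Using $w_1\le qs$ and $\dot h^2/(4\gamma)\ge W\dot h-\gamma W^2$, we get

$$J+s\sigma\ge s\theta(u)+\int_0^u\Big[-w_1F_1'-\frac{w_2}qF_q'-\gamma W^2-1\Big]dt. \tag{16}$$

If $u\in\mathcal C$, then by (b) the right side equals $\int_0^uH_s(\hat\gamma)+s\int_u^1\tau_q(\hat\gamma)$. This is at least $\int_0^1 T_s(\hat\gamma)$.

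Otherwise $u$ lies in a gap $(u_-,u_+)$ of slope $a$. Write $\int_0^u=\int_0^{u_+}-\int_u^{u_+}$. The $w_i$ are constant on the gap, so (12) and (13) bound the subtracted integral by $\int_u^{u_+}H_s(\hat\gamma_u)$. Thus

$$J+s\sigma\ge\int_0^{u_+}H_s(\hat\gamma)+s\int_{u_+}^1\tau_q(\hat\gamma)-\int_u^{u_+}E(\hat\gamma_u).$$

By (15) and (12), the last integral is at most

$$\frac{E_+(a)}a\int_u^{u_+}\gamma\le(u_+-u_-)E_+(a).$$

Since $H_s-E_+=T_s$, we again obtain $J+s\sigma\ge\int_0^1 T_s(\hat\gamma)$.

To attain the bound, let $u=\sup\{t:E(\hat\gamma(t))\le0\}$, with $u=0$ if this set is empty. Then $u\in\mathcal C$. By (15), $T_s(\hat\gamma)$ equals $H_s(\hat\gamma)$ before $u$ and $s\tau_q(\hat\gamma)$ after $u$.

Choose $\dot h=2\gamma W$. This path is admissible by (c) with $b=q$. Property (c) with $b=1$, together with $\alpha\ge0$ and (b), gives $\mu\le\int_0^u\alpha$. Also $J=\int_0^u(\hat\gamma W^2-1)$. By (14), $J+s\sigma\le\int_0^1 T_s(\hat\gamma)$. This proves (3) for $s>0$.

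**Negative moments.** In (6), bound $\max_v G_q(v)$ from below by its value at the maximiser of $G_1$. On a regular tree this gives

$$\ln P_q/\ln M\ge-\max_k\theta^K(t_k)-O(\delta)$$

outside a negligible event. On that event Hölder's inequality still gives $P_q\ge M^{1-q+o(1)}$. Combining this with (11), (10) and (a), we find $\langle P_q^{-s}\rangle\le M^{s\theta(0)+o(1)}$ for every $s>0$.

If $qs'\sqrt{\gamma_+}\le1$, the choice $w_1=qs'$, $w_1+w_2=z^{-1/2}$ in (13) shows that $T_{s'}(z)=s'\tau_q(z)$ for $z\le\gamma_+$. Jensen's inequality $\langle P_q^{-s}\rangle\ge\langle P_q^{s'}\rangle^{-s/s'}$ then gives the matching lower bound. This completes Theorem 1. Markov's inequality with arbitrarily large $s$ completes Theorem 2. ∎

**Constant disorder $\gamma<1$.** Write $\tau_q=\tau_q(\gamma)$. A straight path of slope $1+\gamma-\alpha$, with $0\le\alpha\le\tau_q/q$, is admissible. It has

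$$\sigma=uq\alpha+(1-u)\tau_q,\qquad J=-uf_\gamma(\alpha).$$

So $I$ is at most the lower convex envelope of the point $(\tau_q,0)$ and the arc $(q\alpha,-f_\gamma(\alpha))$. The inequality $J+s\sigma\ge T_s$, valid for all $s\ge0$, gives the reverse bound. Drawing the tangent from the point to the arc, we obtain

$$I(\tau)=\begin{cases}\dfrac{(1+\gamma-\tau/q)^2}{4\gamma}-1,&0\le\tau\le\tau_c,\\[2mm] s_*(\tau_q-\tau),&\tau_c\le\tau\le\tau_q,\end{cases} \tag{17}$$

with the following parameters.

| Range | $\tau_c$ | $s_*$ |
|---|---|---|
| $q^{-2}\le\gamma<1$ | $\tau_q$ | $1/(q\sqrt\gamma)$ |
| $2/q-1\le\gamma<q^{-2}$ | $q(1+\gamma)-2$ | $1/(q^2\gamma)$ |
| $\gamma<2/q-1$ | $0$ | $(1-\gamma)^2/(4\gamma\tau_q)$ |

The moment $\langle P_q^s\rangle$ has the typical exponent exactly when $s\le s_*$. In all three ranges $s_*\tau_q=\tilde\tau_{qs_*}$. This proves the Mirlin-Evers relation [7] for these models, on the scale of powers of $M$.

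The last row occurs only for $q<2$. There the tail exponent changes its form at $\gamma=2/q-1$, which is below both $q^{-2}$ and the pre-freezing point. So at arbitrarily weak disorder, pre-freezing controls the whole upper tail on this scale.

## 5. The order parameter: pre-freezing via replica symmetry breaking

At $s=1$, Theorem 1 reads

$$\tilde\tau_q=\int_0^1\big[w\,\phi(\hat\gamma)-\hat\gamma w^2-1\big]dt, \tag{18}$$

with $w$ as in Theorem 3. To prove that theorem, we compute the mean height of the peak at the marked point in two ways.

Fix $u\in(0,1)$. Let $\nu_x$ be the normalised volume on $B(x,L^{1-u})$, and put $\ell_x=X(x)-\int X\,d\nu_x$. By (1) and the triangle inequality, $t(y,y')=\min\{t(x,y),u\}+o(1)$ for all $y'$ outside a set of $\nu_x$-measure $o(1)$, uniformly in $x$ and $y$. Hence (2) gives $\langle\ell_x^2\rangle=O(\ln M)$ and

$$\langle\ell_x\,(X(x)-X(y))\rangle=[\kappa(t(x,y))+o(1)]\ln M,\qquad \kappa(t)=2\int_{\max(t,u)}^1\gamma .$$

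Since $p(x)^q=(\int e^{X(y)-X(x)}dy)^{-q}$, Gaussian integration by parts yields

$$\frac{\langle\ell_x\rangle_*}{\ln M}=2q\int_u^1\gamma(t)\pi(t)\,dt+o(1). \tag{19}$$

On the other hand, for any real $\lambda$ the Cameron-Martin formula gives

$$\langle e^{\lambda\ell_x}p(x)^q\rangle\le M^{O(\lambda^2)+o(1)}\Big\langle\Big(\int e^{X(y)-X(x)}M^{-\lambda\kappa(t(x,y))}dy\Big)^{-q}\Big\rangle. \tag{20}$$

Choose a set $\Omega_c$ from Section 3 that contains $x$, and let $v_0,\dots,v_K$ be the ancestors of $x$. Let $A_j$ be the integral of $e^{X(y)-X(x)}$ over those $y\in\Omega_c$ whose last common ancestor with $x$ is $v_j$. Define nonnegative weights with sum $q$ by

$$a_0=w(0),\qquad a_j=w(t_j)-w(t_{j-1})\ \ (0<j<K),\qquad a_K=q-w(t_{K-1}).$$

By (9), the integral in (20) is at least $A_jM^{-\lambda\kappa(t_j)-O(1/K)}$ for every $j$. The last average in (20) is therefore at most

$$M^{\lambda\sum_j a_j\kappa(t_j)+O(1/K)}\,\Big\langle\prod_jA_j^{-a_j}\Big\rangle .$$

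By (10) we may replace $X$ by $Y$ here. Then $A_j=e^{Y_{v_j}-Y_{v_K}}Z^{(j)}$, where the $Z^{(j)}$ are partition functions of regular trees. They are independent of each other and of the edges leading to $x$.

Lemma 1 gives $\langle (Z^{(j)})^{-a_j}\rangle\le M^{-a_jF_1^K(t_j)+o(1)}$. On its negligible event one bounds $Z^{(j)}$ below by a single leaf and uses the Cauchy-Schwarz inequality. Averaging over the edges leading to $x$, we get

$$\frac{\ln\langle\prod_j A_j^{-a_j}\rangle}{\ln M}\le\sum_{j\ge1}g_jw(t_{j-1})^2-\sum_ja_jF_1^K(t_j)+O(1/K).$$

As $K\to\infty$, the right side tends to $\int(\gamma w^2+wF_1')$, which equals $-1-\tilde\tau_q$ by (b) and (18). Also $\sum_j a_j\kappa(t_j)\to2\int_u^1\gamma w$.

Now integrate (20) over $x$ and divide by $\langle P_q\rangle$. By Jensen's inequality,

$$\lambda\frac{\langle\ell_x\rangle_*}{\ln M}\le\frac{\ln\langle e^{\lambda\ell_x}\rangle_*}{\ln M}\le2\lambda\int_u^1\gamma w+O(\lambda^2)+o(1).$$

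Let $\lambda\to0$ from both sides and compare with (19). We obtain $q\int_u^1\gamma\pi\to\int_u^1\gamma w$ for every $u$. Since $\pi$ is monotone and $\gamma>0$, Theorem 3 follows. ∎

**Comparison with replicas.** Take $q=2$ and constant $\gamma<1$, and write $w=2+m$. The integrand of (18) becomes $1+m-\gamma(m^2+3m+2)$, which is the replica functional of [1]. For $\gamma>1/3$ our $w$ corresponds to the block size $m_*=(1-3\gamma)/(2\gamma)$ found there. The value is $(1-\gamma)^2/(4\gamma)$; the denominator $2\gamma$ in [1] is a misprint, as noted in [2].

Theorem 3 gives this negative block size a meaning. With limiting probability $-m_*/2$ the thermal particle lies at distance $L^{o(1)}$ from the marked point, and otherwise it lies at distance $L^{1-o(1)}$. This holds in one and two dimensions as well as in the infinite-dimensional limit.

**Continuous pre-freezing.** Suppose that $\gamma(t)<1$ is continuous and strictly decreasing, so that no scale is frozen in a typical sample. Then

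$$\pi(t)\to\min\Big\{1,\frac{1+\gamma(t)}{2q\gamma(t)}\Big\},\qquad \tilde\tau_q=\int_0^1\Big[(q-1)(1-q\gamma)+\frac{((2q-1)\gamma-1)_+^2}{4\gamma}\Big]dt .$$

The overlap distribution has a continuous part on all scales where $\gamma(t)>1/(2q-1)$. The one-step pattern of [1] is thus replaced by continuous replica symmetry breaking. If $\gamma(t)=\beta^2g(t)^2$ with $g>0$ smooth and $g'<0$, the second term grows like $(\beta-\beta_q)^3$ above its threshold $\beta_q$. The transition is then of third order, instead of second.

To conclude, we have obtained the large deviations, all moment exponents and the pre-freezing order parameter for logarithmic potentials with a general profile, uniformly in the dimension. Assumption (2) fixes the covariance only to leading order, so it cannot determine the logarithmic corrections predicted in [3]. We also leave open the exact speed of the superpolynomial lower tail.
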